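\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\FH}{\mathcal FH}
\newcommand{\pst}{p_{\mathrm{st}}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Non-scattering and blow-up up to the Strauss exponent]{Non-scattering and blow-up up to the Strauss exponent for inhomogeneous nonlinear Schr\"odinger equations without gauge invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
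We study the equation $i\partial_tu+\frac12\Delta u=K(x)F(u)$ on $\R^N$ with a coercive nonlinear term of order $p$. Grira, Miyazaki and Tayachi ruled out nonzero scattering states strictly below a Strauss-type exponent. We weaken their hypotheses and reach the exponent itself. There we exclude nonzero scattering states in the critical weighted space in every dimension. For $N\le8$, under an angular condition satisfied by $|x|^{-b}|u|^p$, we exclude them even as limits in the sense of distributions. Below the exponent, and at the exponent in the latter setting, we prove that all small multiples of any nonzero localized profile blow up in finite time, and we estimate the lifespan. For the quadratic nonlinearity $|u|^2$ on $\R^3$, every nonzero Schwartz datum blows up in finite time.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{INLS}\tag{INLS}
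\begin{cases}
i\partial_tu+\dfrac12\Delta u=K(x)F(u),& t>0,\ x\in\R^N,\\
u(0,x)=u_0(x),& x\in\R^N,
\end{cases}
\end{equation}
for a complex-valued function $u$, where $N\ge1$. We work in the setting of Grira, Miyazaki and Tayachi \cite{GMT}. The coefficient has a singularity of order $b_0$ at the origin and decays with order $b$ at infinity, where
\[
0\le b_0\le b<\min(2,N).
\]
(Our $b$ is called $b_\infty$ in \cite{GMT}.) The basic example is $K(x)F(u)=\mu|x|^{-b}|u|^p$ with $\mu\in\C\setminus\{0\}$.

It is shown in \cite{GMT} that small localized solutions scatter above a Strauss-type exponent, and that nonzero scattering states do not exist below it. Two questions remain. The first is what happens at the exponent. The second is whether the solutions that fail to scatter exist globally at all. We address both.

The following hypotheses are in force throughout. We write $\jb x=(1+|x|^2)^{1/2}$ and $k(x)=|x|^{-b_0}\jb x^{-(b-b_0)}$.

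\begin{assumption}
There are $p>1$, $\varphi\in\R$ and $C,c_0>0$ such that, for a.e.\ $x\in\R^N$ and all $z,z'\in\C$,
\begin{enumerate}[label=(A\arabic*),itemsep=1mm]
\item $|K(x)|\le Ck(x)$, $F(0)=0$, and $|F(z)-F(z')|\le C(|z|+|z'|)^{p-1}|z-z'|$;
\item $\Re\bigl(e^{i\varphi}K(x)F(z)\bigr)\ge c_0k(x)|z|^p$.
\end{enumerate}
\end{assumption}

These are the hypotheses on $K$ and $F$ in \cite[Theorem 1.2]{GMT}. Let $U(t)=e^{it\Delta/2}$, and let $\FH^\alpha$ be the space with norm $\|g\|_{\FH^\alpha}=\|\jb x^\alpha g\|_{L^2}$. For $\beta\in\{b_0,b\}$ put
\[
q_\beta=\frac{4(p+1)}{N(p-1)+2\beta},\qquad r_\beta=\frac{N(p+1)}{N-\beta}.
\]

\begin{defi}[Solution]
Given $u_0\in L^2$, a solution of \eqref{INLS} on $[0,T)$ is a function $u\in C([0,T);L^2)\cap L^{q_{b_0}}_{\rm loc}([0,T);L^{r_{b_0},2})$ such that
\[
u(t)=U(t)u_0-i\int_0^tU(t-\tau)KF(u(\tau))\,d\tau,\qquad 0\le t<T.
\]
Here $L^{r,2}$ is a Lorentz space.
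\end{defi}

All powers considered below are $L^2$-subcritical. Each $u_0\in L^2$ therefore has a unique maximal solution. Its lifespan is denoted by $T(u_0)$. If $T(u_0)<\infty$, then $\|u(t)\|_{L^2}\to\infty$ as $t\uparrow T(u_0)$.

\subsection{Main results}

Let $\pst(b)$ be the positive root of $Np^2-(N+2-2b)p-2=0$, and set
\begin{equation}\label{eq:snu}
s=\frac{2-b}{p-1}-\frac N2,\qquad \nu=ps-1,\qquad
\alpha_*=\max\Bigl\{0,\ \frac{N(p-1)}2+b-1\Bigr\}.
\end{equation}
Then $\nu>0$ for $1<p<\pst(b)$, and $\nu=0$ for $p=\pst(b)$.

By a sector we mean a closed sector of $\C$ with vertex $0$. By (A1) and (A2), the values of $KF$ lie in a sector of opening less than $\pi$. Some of the results at $p=\pst(b)$ need a narrower sector:
\begin{enumerate}[label=(A\arabic*),start=3]
\item $N\le8$, and a sector of opening less than $\omega_*$ contains $K(x)F(z)$ for a.e.\ $x$ and all $z$.
\end{enumerate}
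Here $\omega_*=\pi/6$ for $N=1,2$ and $\omega_*=\pi/2$ for $N=3$. For $4\le N\le8$, $\omega_*$ is a positive number depending only on $N$ and $b$, fixed after Proposition \ref{prop:sector}. For $N\le8$, condition (A3) thus holds whenever the values of $KF$ lie on one ray, as they do in the basic example.

\begin{defi}[Weak scattering state]
Let $u$ be a solution on $[0,\infty)$. We call $u_+\in\mathcal S'(\R^N)$ a weak scattering state of $u$ if
\[
\frac2\tau\int_{\tau/2}^{\tau}U(-t)u(t)\,dt\to u_+\quad\text{in }\mathcal S'(\R^N)\quad\text{as }\tau\to\infty.
\]
\end{defi}

\begin{thm}[Non-existence of scattering states up to the threshold]\label{thm:A}
Let $1<p\le\pst(b)$ and $u_0\in\FH^{\alpha_*}$. Suppose that $T(u_0)=\infty$ and that the solution has a weak scattering state $u_+$. Then $u_+=0$ in each of the following cases:
\begin{enumerate}[label=\rm(\roman*)]
\item $p<\pst(b)$;
\item $p=\pst(b)$ and {\rm(A3)} holds;
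\item $p=\pst(b)$, $u_+\in\FH^{\alpha_*}$, and $\|U(-t)u(t)-u_+\|_{\FH^{\alpha_*}}\to0$ as $t\to\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
Case (i) contains \cite[Theorem 1.2]{GMT}. That theorem requires $u_0\in\FH^s$, and $\alpha_*<1/p<s$ below the threshold. For $p\le1+(2-2b)/N$ we need no weight at all. For $p\le2$ it assumes scattering in $L^2$. For $p>2$ it assumes $u_+\in L^2\cap L^{p'}$ and
\[
\tau^{1/q}\|u-U(\cdot)u_+\|_{L^q(\tau,\infty;L^p)}\to0,\qquad q=\frac{4p}{N(p-2)}.
\]
In both cases $u_+$ is a weak scattering state. In the second case this follows from H\"older's inequality, because $\|U(t)\phi\|_{L^{p'}}\lesssim t^{2/q}$ for $\phi\in\mathcal S$ and $t\ge1$. Cases (ii) and (iii) concern the power left open in \cite[Remark 1.10]{GMT}.
\end{rem}

Theorem \ref{thm:A} assumes that the solution is global. Our second result shows that small solutions are not.

\begin{thm}[Small-data blow-up]\label{thm:B}
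Assume either that $1<p<\pst(b)$, or that $p=\pst(b)$ and {\rm(A3)} holds. Let $g\in\FH^\alpha\setminus\{0\}$, where $\alpha>0$ and $\alpha\ge\alpha_*$. Then there is $\varepsilon_0>0$ such that $T(\varepsilon g)<\infty$ for all $0<\varepsilon\le\varepsilon_0$. If moreover $\alpha>1/p$ and $Np>2$, then
\begin{equation}\label{eq:life}
T(\varepsilon g)\le
\begin{cases}
C\varepsilon^{-2p/\nu},& p<\pst(b),\\[1mm]
\exp\bigl(C\varepsilon^{-p(p-1)}\bigr),& p=\pst(b),
\end{cases}
\end{equation}
with $C$ independent of $\varepsilon$.
\end{thm}

\begin{rem}
No sign condition is imposed on $g$. The inequality $Np>2$ is automatic if $N\ge2$ or $p=\pst(b)$. By \cite[Corollary 1.8]{GMT}, small $\mathcal FH^1$ data give global solutions when $\pst(b)<p\le1+(4-2b_0)/N$. Hence, under (A3) and for $1<p\le1+(4-2b_0)/N$, small-data global existence in $\FH^1$ holds if and only if $p>\pst(b)$.
\end{rem}

When the nonlinear term has constant phase, the size of the data plays no role.

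\begin{thm}[Blow-up for all localized data]\label{thm:C}
Let $N\le8$ and $1+\frac{2-b}N\le p\le\pst(b)$. Suppose that the values of $KF$ lie on one ray from the origin. Let $u_0\in\FH^\alpha\setminus\{0\}$ with $\alpha>\frac N2+2$. Then $\|u(t)\|_{L^2}\to\infty$ as $t\uparrow T(u_0)$. If in addition $(N-2+b)p\le N$, then $T(u_0)<\infty$.
\end{thm}

The additional condition always holds when $N\le2$, and when $b=0$ and $N\le5$. Since $\pst(0)=2$ for $N=3$, the last two theorems give the following.

\begin{cor}\label{cor:3D}
For the equation $i\partial_tu+\frac12\Delta u=|u|^2$ on $\R^3$ and every $g\in\mathcal S(\R^3)\setminus\{0\}$, one has $T(g)<\infty$. Moreover, $T(\varepsilon g)\le\exp(C\varepsilon^{-2})$ for small $\varepsilon>0$.
\end{cor}

All these statements have counterparts for negative times, obtained by passing to $\overline{u(-t)}$.

\begin{rem}[What is left open]
If $p=\pst(b)$ and (A3) fails, in particular if $N\ge9$, we prove only Theorem \ref{thm:A} (iii). Remark \ref{rem:high} explains why our method needs a bound on $N$. We do not prove lower bounds matching \eqref{eq:life}.
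\end{rem}

\subsection{Examples and comparison with previous works}

Let $K$ be a constant multiple of a positive function comparable to $k$, and let
\[
F(z)=|z|^p\sum_{n\in\mathbb Z}a_ne^{in\arg z},\qquad \sum_n(1+|n|)|a_n|<\infty .
\]
As observed in \cite{GMT}, (A1) and (A2) hold if $\sum_{n\ne0}|a_n|<|a_0|$. For $N\le8$, (A3) holds if $\sum_{n\ne0}|a_n|<|a_0|\sin(\omega_*/2)$. On $\R^3$ with $K=1$, this covers
\[
F(u)=\lambda_0|u|^2+\lambda_1u^2+\lambda_2\bar u^2+\lambda_3|u|u,\qquad
|\lambda_1|+|\lambda_2|+|\lambda_3|<|\lambda_0|/\sqrt2 .
\]

The closest earlier works are \cite{GMT} and its predecessor for $K=1$, due to Miyazaki and Sobajima \cite{MS}. Both assume $p<\pst$, and neither proves blow-up. For $K=1$ and $F(u)=|u|^p$, small-data blow-up was obtained by Ikeda and Wakasugi \cite{IW} for $p\le1+2/N$, under a sign condition on $\int u_0$; see also \cite{FO}. At $p=1+2/N$, Ikeda and Sobajima \cite{IS} bounded the lifespan by an exponential, whereas \eqref{eq:life} gives the power $\varepsilon^{-4(N+2)/N^2}$. Ikeda and Inui \cite{II} reached all $p<1+4/N$, but only for signed data that decay more slowly than $|x|^{-2/(p-1)}$. Lifespan results for the inhomogeneous equation are surveyed in \cite[Section 1.2]{GMT}, where it is noted that they do not identify the Strauss-type threshold.

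On $\R^3$, small localized solutions are global for the nonlinearities $u^2$ and $\bar u^2$ \cite{HN,GMS}. For $|u|^2$, Ginibre and Hayashi \cite{GH} proved almost global existence. Wang \cite{Wa} obtained global existence when an arbitrarily small positive number of derivatives acts on the low frequencies of $|u|^2$, and recorded the case of $|u|^2$ itself as open. Corollary \ref{cor:3D} answers that question in the negative.

We now describe the method and its sources. The test-function method \cite{Zh,MP,IW} bounds the integral of $|KF(u)|$ over a parabolic region of size $R$ from above. It is the idea of \cite{MS} to compare this bound with the contribution of an outgoing free wave during the times $t\sim R$. We measure that wave by pairing $u$ with a free solution, as in classical non-scattering proofs such as \cite{Ba}.

Two further steps are needed. First, the upper bound itself shows that the pairing hardly changes at late times. A small wave therefore cannot disappear, and this turns non-scattering into blow-up. Second, at the threshold each scale $r\in[1,R]$ contributes during its own time interval $t\sim rR$. We add these contributions by testing against the self-similar wave $U(t)|x|^{-\gamma}$, where $\gamma=N/2-s$. Such waves were studied by Cazenave and Weissler \cite{CW}. What matters here is that their values stay in a sector. Self-similar test functions and logarithmically integrated functionals are borrowed from the theory of the critical semilinear wave equation \cite{Zhou,ISW}; see also \cite{IS}. Theorem \ref{thm:C} may be compared with John's theorem \cite{Jo} for the wave equation.

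Section \ref{sec:pre} contains the local theory and the facts on free waves. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}. The sector property is proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:pre}

From now on $1<p\le\pst(b)$. We write $p'=p/(p-1)$, $(g,h)=\int g\bar h\,dx$ and
\[
\rho=\rho(t,x)=(t+|x|^2)^{1/2}.
\]
Double integrals are taken with respect to $dx\,dt$ over $t>0$. In addition to \eqref{eq:snu}, we use
\[
\gamma=\frac N2-s=N-\frac{2-b}{p-1},\qquad \delta=\gamma+\nu=N+1-b-\frac{Np}2 .
\]
The product $ps=(2-b)p'-Np/2$ decreases in $p$ and in $b$. It equals $1$ at $p=\pst(b)$, and it equals $(N+2-b)/2>1$ at $p=1+(2-b)/N$, where $\gamma=0$. Hence $\delta=\gamma>0$ at the threshold. Since $\delta$ decreases in $p$, we have in the whole range
\begin{equation}\label{eq:exp}
s\ge\frac1p,\qquad \delta>0,\qquad \frac N2-\alpha_*=\min\Bigl\{\frac N2,\delta\Bigr\}.
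\end{equation}
At the threshold, $\alpha_*=s=1/p$.

\subsection{Local theory}

Let $\beta\in\{b_0,b\}$. Since $s>0$, the pair $(q_\beta,r_\beta)$ is Schr\"odinger admissible and $q_\beta>p+1$. By $|K|\lesssim|x|^{-\beta}$ and H\"older's inequality in Lorentz spaces,
\begin{equation}\label{eq:nl}
\|KF(u)\|_{L^{q_\beta'}(J;L^{r_\beta',2})}\lesssim|J|^{1-\frac{p+1}{q_\beta}}\|u\|_{L^{q_\beta}(J;L^{r_\beta,2})}^p,
\end{equation}
and differences satisfy the corresponding estimate. We also use the Strichartz estimates
\[
\Bigl\|U(t)g+\int_0^tU(t-\tau)h(\tau)\,d\tau\Bigr\|_{L^q L^{r,2}}\lesssim\|g\|_{L^2}+\|h\|_{L^{\tilde q'}L^{\tilde r',2}},
\]
valid for admissible pairs $(q,r)$, $(\tilde q,\tilde r)$ with $r,\tilde r<\infty$; see \cite{KT} and \cite[Proposition 2.2]{GMT}. With $\beta=b_0$, the usual contraction argument gives the maximal solution, uniqueness in both time directions, and the blow-up alternative; cf.\ \cite{AT}. The solution belongs locally in time to all these spaces $L^qL^{r,2}$.

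In the rest of the paper $u$ is the maximal solution, $T=T(u_0)$, and $f=KF(u)$. By (A1) and (A2),
\begin{equation}\label{eq:coer}
\Re(e^{i\varphi}f)\gtrsim|f|\gtrsim\jb x^{-b}|u|^p .
\end{equation}

\begin{lem}\label{lem:local}
For each $\eta>0$ there is $\theta>0$ with the following property. Let $0\le t_0<T$, $m=\|u(t_0)\|_{L^2}>0$ and $J=[t_0,t_0+\theta m^{-2/s}]$. Then $J\subset[0,T)$,
\[
\sup_{t\in J}\|u(t)-U(t-t_0)u(t_0)\|_{L^2}\le\eta m,
\]
and
\[
\|u\|_{L^{q_b}(J;L^{r_b,2})}+\|u\|_{L^{2+4/N}(J\times\R^N)}\lesssim m .
\]
\end{lem}

\begin{proof}
We have $1-(p+1)/q_b=(p-1)s/2$. For $t\in J\cap[0,T)$, the continuous function $X(t)=m^{-1}\|u\|_{L^{q_b}(t_0,t;L^{r_b,2})}$ therefore satisfies $X\le C+C\theta^{(p-1)s/2}X^p$ and $X(t_0)=0$. For small $\theta$ this gives $X\le2C$. By \eqref{eq:nl}, the dual Strichartz norm of $f$ on $J\cap[0,T)$ is $O(\theta^{(p-1)s/2}m)$. The stated bounds follow on $J\cap[0,T)$, and the blow-up alternative gives $J\subset[0,T)$.
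\end{proof}

Since $H^1\subset L^{r_b,2}$, we have $f\in L^1_{\rm loc}([0,T);H^{-1})$, and the equation holds in $H^{-2}$. Hence, for $v\in C^1([0,T);H^2)$,
\begin{equation}\label{eq:dual}
(u(t),v(t))=(u_0,v(0))-i\int_0^t(f,v)\,d\tau+\int_0^t\Bigl(u,\partial_\tau v-\frac i2\Delta v\Bigr)d\tau .
\end{equation}

\subsection{Free waves}

Fix $L=N+1+b/(p-1)$ and put $w_R(x)=\jb{x/R}^{-L}$. For $\phi\in\mathcal S$ and $r>0$, let $\phi_r(x)=\phi(x/r)$.

\begin{lem}\label{lem:free}
Let $\phi\in\mathcal S$, $r>0$, $t\ge0$ and $\ell=r+t/r$. With constants independent of $r$, $t$ and $x$,
\begin{equation}\label{eq:free}
|U(t)\phi_r(x)|\lesssim\Bigl(\frac r{\ell+|x|}\Bigr)^{N/2}w_\ell(x)\lesssim\Bigl(1+\frac\rho r\Bigr)^{-N/2}.
\end{equation}
\end{lem}

\begin{proof}
By scaling we may take $r=1$. The family $\{U(t)\phi\}_{0\le t\le1}$ is bounded in $\mathcal S$. For $t\ge1$ we have $|U(t)\phi(x)|=t^{-N/2}|\mathcal F[e^{i|\cdot|^2/2t}\phi](x/t)|$, and the functions $e^{i|\cdot|^2/2t}\phi$ are bounded in $\mathcal S$. Thus $|U(t)\phi|\lesssim\ell^{-N/2}\jb{x/\ell}^{-N/2-L}$, which is the first inequality. The second follows from $\ell\ge\max(r,\sqrt t)$.
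\end{proof}

For the Gaussian $\phi=e^{-|x|^2/2}$ we write
\[
\Phi_r(t,x)=U(t)\phi_r(x)=\Bigl(1+\frac{it}{r^2}\Bigr)^{-N/2}\exp\Bigl(-\frac{|x|^2}{2(r^2+it)}\Bigr).
\]
For $0<\beta<N/2$, $t\ge0$ and $\rho>0$, define
\[
V_\beta(t,x)=\int_0^\infty r^{-\beta}\Phi_r(t,x)\,\frac{dr}r .
\]
Up to a positive factor this is $U(t)|x|^{-\beta}$, represented as in \cite{CW}. By \eqref{eq:free},
\begin{equation}\label{eq:Vabs}
\int_0^\infty r^{-\beta}|\Phi_r(t,x)|\,\frac{dr}r\lesssim\rho^{-\beta}.
\end{equation}
Set $\beta_N=17N/50$ for $N\le3$, and $\beta_N=(N+2)/3$ for $4\le N\le8$. Note that $\beta_N\le N/2$.

\begin{prop}[Sector property]\label{prop:sector}
Let $N\le8$ and $0<\beta<\beta_N$. Then $|V_\beta|\gtrsim\rho^{-\beta}$, and the values of $V_\beta$ lie in a sector of opening $\Theta(\beta)<\pi$. If $\beta\le N/3$, one can take $\Theta(\beta)=5\pi/6$ for $N=1,2$ and $\Theta(\beta)=\pi/2$ for $N=3$.
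\end{prop}

The proof is in Appendix \ref{app}. By \eqref{eq:exp}, $\gamma\le N/2-1/\pst(0)$. The number $\pst(0)$ is less than $4$ for $N=1$, less than $3$ for $N=2$, equal to $2$ for $N=3$, less than $2$ for $4\le N\le7$, and less than $3/2$ for $N=8$. Consequently
\begin{equation}\label{eq:gammaN}
\gamma\le N/3\quad(N\le3),\qquad \gamma<\beta_N\quad(N\le8).
\end{equation}
The constant in (A3) is $\omega_*=\pi-\Theta(\gamma)$, with $\gamma$ evaluated at $p=\pst(b)$.

We use the sector property through an elementary fact. If an integrable function $h$ takes its values in a sector of opening $\omega<\pi$, then
\begin{equation}\label{eq:cos}
\Bigl|\iint h\Bigr|\ge\cos(\omega/2)\iint|h| .
\end{equation}

\begin{rem}\label{rem:high}
By Plancherel's theorem, $\int V_\beta(t,x)e^{-|x|^2/2}dx=C(1+it)^{-\beta/2}$. The argument of this function sweeps an interval of length $\pi\beta/4$. Hence the sector property is false for $\beta\ge4$. At the threshold, $\gamma>4$ as soon as $N\ge10$.
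\end{rem}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

For $R\ge1$ with $R^2<T$, set
\[
h_R(t)=\int|f(t,x)|w_R(x)\,dx,\qquad I(R)=\int_0^{R^2}h_R(t)\,dt,\qquad D(R)=\int|u_0|w_R\,dx .
\]
The function $h_R$ is locally integrable on $[0,T)$, because $w_R\in L^{r_b,2}$. We have
\begin{equation}\label{eq:ball}
\iint_{\rho\le R}|f|\lesssim I(R).
\end{equation}
Since $\int\jb x^{b/(p-1)}w_R\,dx\lesssim R^{N+b/(p-1)}$, H\"older's inequality and \eqref{eq:coer} give
\begin{equation}\label{eq:holder}
\Bigl(\int|u(t)|w_R\,dx\Bigr)^p\lesssim R^{N(p-1)+b}\,h_R(t).
\end{equation}

The first lemma is the standard test-function bound, with a weight in place of a spatial cut-off.

\begin{lem}\label{lem:upper}
If $R\ge1$ and $2R^2<T$, then $I(R)\lesssim R^\gamma+D(R)$. The constant does not depend on $u$.
\end{lem}

\begin{proof}
Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Put
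\[
\psi(\tau,y)=\chi(\tau)^{p'}\jb y^{-L},\qquad \Psi=\partial_\tau\psi-\frac i2\Delta\psi,\qquad X=\int_0^{2R^2}\chi(t/R^2)^{p'}h_R(t)\,dt .
\]
Apply \eqref{eq:dual} at time $2R^2$ with $v=\psi(t/R^2,x/R)$. By \eqref{eq:coer},
\begin{equation}\label{eq:test}
I(R)\le X\lesssim D(R)+R^{-2}\int_0^{2R^2}\bigl|\bigl(u(t),\Psi(t/R^2,\cdot/R)\bigr)\bigr|\,dt .
\end{equation}
We have $|\Psi|\lesssim\chi^{p'/p}\jb y^{-L}$. By \eqref{eq:holder} and H\"older's inequality in time, the last term is at most
\[
CR^{-2+\frac2{p'}+\frac{N(p-1)+b}p}X^{1/p}=CR^{\gamma/p'}X^{1/p}.
\]
Since $X<\infty$, Young's inequality finishes the proof.
\end{proof}

Let $0\le\alpha<N/2$ and $\zeta\in L^2\cap L^\infty$. Then $|x|^{-\alpha}\zeta\in L^2$, and so
\begin{equation}\label{eq:data}
\int|g(x)||\zeta(x/R)|\,dx\lesssim\|\zeta\|_{L^2\cap L^\infty}\min\bigl\{R^{\frac N2-\alpha}\|g\|_{\FH^\alpha},\ \|g\|_{L^1}\bigr\}.
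\end{equation}
Any $u_0\in\FH^{\alpha_*}$ is the sum of an $L^1$ function and an arbitrarily small element of $\FH^{\alpha_*}$. By \eqref{eq:data} and \eqref{eq:exp}, such a datum satisfies
\begin{equation}\label{eq:Dsmall}
D(R)=o(R^\delta)\qquad(R\to\infty).
\end{equation}

We turn to lower bounds. For $\phi\in\mathcal S$ and $0<\tau<T$, define
\[
A_\phi(\tau)=\frac2\tau\int_{\tau/2}^\tau(u(t),U(t)\phi)\,dt .
\]

\begin{lem}\label{lem:lower}
Let $\phi\in\mathcal S$, $1\le r\le R$ and $R^2<T$. With a constant independent of $u$, $r$ and $R$,
\begin{equation}\label{eq:lower}
\bigl|r^{-\gamma}A_{\phi_r}(rR)\bigr|^p\lesssim r^{\nu}R^{-\delta}\int_{rR/2}^{rR}h_R(t)\,dt .
\end{equation}
In particular, $|A_\phi(R)|^p\lesssim R^{-\delta}I(R)$.
\end{lem}

\begin{proof}
For $rR/2\le t\le rR$ we have $R/2\le\ell\le2R$ in Lemma \ref{lem:free}. Thus $|U(t)\phi_r|\lesssim(r/R)^{N/2}w_R$. Jensen's inequality and \eqref{eq:holder} give
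\[
|A_{\phi_r}(rR)|^p\lesssim\frac1{rR}\Bigl(\frac rR\Bigr)^{Np/2}R^{N(p-1)+b}\int_{rR/2}^{rR}h_R(t)\,dt .
\]
The exponent of $R$ is $-\delta$. The exponent of $r$ is $Np/2-1=\gamma p+\nu$.
\end{proof}

At the threshold $\nu=0$, so all scales $r$ enter \eqref{eq:lower} with the same weight. The next proposition sums them, and is the main step of the paper.

\begin{prop}\label{prop:key}
Let $p=\pst(b)$ and assume {\rm(A3)}. Set
\[
B(R)=R^{-\gamma}I(R),\qquad Y(R)=\int_1^RB(r)\,\frac{dr}r,\qquad E(R)=\int_1^Rr^{-\gamma}D(r)\,\frac{dr}r .
\]
There are $R_0\ge3$ and $C>0$, independent of $u$, such that
\[
Y(R)\le C\Bigl(I(R_0)+E(R)+B(R)+(\log R)^{1/p'}B(R)^{1/p}\Bigr)
\]
whenever $R\ge R_0$ and $R^2<T$.
\end{prop}

\begin{proof}
Recall that $0<\gamma=\delta<N/2$. Let $\phi$ be the Gaussian.

\emph{Step 1: summation over scales.} Put $\vartheta(\tau)=\min\{1,2(1-\tau)_+\}$. Use \eqref{eq:dual} with $v=\Phi_r$ and average over $t\in[rR/2,rR]$. This gives
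\[
A_{\phi_r}(rR)=(u_0,\phi_r)-i\iint\vartheta\Bigl(\frac t{rR}\Bigr)f\,\overline{\Phi_r},\qquad 1\le r\le R.
\]
Define
\[
W_R(t,x)=\int_1^Rr^{-\gamma}\vartheta\Bigl(\frac t{rR}\Bigr)\Phi_r(t,x)\,\frac{dr}r .
\]
For fixed $t$, the set of $r$ with $rR/2\le t\le rR$ has measure $\log2$ with respect to $dr/r$. Hence \eqref{eq:lower} yields
\[
\int_1^R\bigl|r^{-\gamma}A_{\phi_r}(rR)\bigr|^p\,\frac{dr}r\lesssim B(R).
\]
Also $|(u_0,\phi_r)|\lesssim D(r)$. By Fubini's theorem and H\"older's inequality in $r$,
\begin{equation}\label{eq:step1}
\Bigl|\iint f\,\overline{W_R}\Bigr|\lesssim E(R)+(\log R)^{1/p'}B(R)^{1/p}.
\end{equation}

\emph{Step 2: comparison with $V_\gamma$.} Clearly $|W_R|\lesssim1$. We claim that
\begin{align}
|W_R-V_\gamma|&\lesssim\rho^{-N/2}+R^{-\gamma}&&\text{for }\rho>0,\label{eq:W1}\\
|W_R|&\lesssim R^{-\gamma}w_R\,\mathbf 1_{\{t\le R^2\}}&&\text{for }\rho\ge R.\label{eq:W2}
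\end{align}
Both follow from \eqref{eq:free}. In $V_\gamma-W_R$, the range $r<1$ contributes at most $C\int_0^1r^{-\gamma}(r/\rho)^{N/2}\,dr/r\lesssim\rho^{-N/2}$. The range $r>R$ contributes at most $CR^{-\gamma}$. If $1\le r\le R$ and $\vartheta(t/(rR))\ne1$, then $\ell\ge R/2$, so $|\Phi_r|\lesssim(r/R)^{N/2}$. Since
\begin{equation}\label{eq:rint}
\int_1^Rr^{-\gamma}\Bigl(\frac rR\Bigr)^{N/2}\frac{dr}r\lesssim R^{-\gamma},
\end{equation}
we obtain \eqref{eq:W1}. Next, if $1\le r\le R$ and $\vartheta(t/(rR))\neq0$, then $t\le R^2$ and $\ell\le2R$. If also $\rho\ge R$, then $\ell+|x|\ge R$, so $|\Phi_r|\lesssim(r/R)^{N/2}w_R$. Now \eqref{eq:rint} gives \eqref{eq:W2}.

\emph{Step 3: use of the sector.} Let $3\le R_0\le R$ and
\[
\Omega=\{R_0\le\rho\le R\},\qquad Z=\iint_\Omega|f|\rho^{-\gamma}<\infty .
\]
By (A3), the values of $f\overline{V_\gamma}$ lie in a fixed sector of opening less than $\pi$. Proposition \ref{prop:sector} and \eqref{eq:cos} give $Z\lesssim|\iint_\Omega f\overline{V_\gamma}|$. On $\Omega$ we have $\rho^{-N/2}\le R_0^{-s}\rho^{-\gamma}$. We use \eqref{eq:W1} on $\Omega$, the bound $|W_R|\lesssim1$ on $\{\rho<R_0\}$, and \eqref{eq:W2} on $\{\rho>R\}$. Together with \eqref{eq:ball}, this yields
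\[
Z\le C\Bigl(\Bigl|\iint f\,\overline{W_R}\Bigr|+R_0^{-s}Z+I(R_0)+B(R)\Bigr),
\]
where $C$ does not depend on $R_0$. We fix $R_0$ so large that $CR_0^{-s}\le1/2$. Then
\begin{equation}\label{eq:Z}
Z\lesssim\Bigl|\iint f\,\overline{W_R}\Bigr|+I(R_0)+B(R).
\end{equation}

\emph{Step 4: conclusion.} We have $Y(R)=\iint|f|\,\mathcal K$, where
\[
\mathcal K(t,x)=\int_1^Rr^{-\gamma}\mathbf 1_{\{t\le r^2\}}w_r(x)\,\frac{dr}r
\lesssim\mathbf 1_{\{t\le R^2\}}\int_1^Rr^{-\gamma}\Bigl(1+\frac\rho r\Bigr)^{-L}\frac{dr}r .
\]
Since $0<\gamma<L$, we get $\mathcal K\lesssim\min(1,\rho^{-\gamma})$. For $\rho\ge R$ we also get
\[
\mathcal K\lesssim R^{-\gamma}(R/\rho)^L\mathbf 1_{\{t\le R^2\}}\lesssim R^{-\gamma}w_R\mathbf 1_{\{t\le R^2\}}.
\]
Hence $Y(R)\lesssim I(R_0)+Z+B(R)$. It remains to insert \eqref{eq:Z} and \eqref{eq:step1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We shall prove that
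\begin{equation}\label{eq:liminf}
\liminf_{R\to\infty}R^{-\delta}I(R)=0 .
\end{equation}
This is enough. Indeed, $A_\phi(R)\to(u_+,\phi)$ for every $\phi\in\mathcal S$, and then Lemma \ref{lem:lower} forces $(u_+,\phi)=0$. In cases (i) and (ii), the proof of \eqref{eq:liminf} will not use the existence of $u_+$.

(i) Here $\gamma<\delta$, so \eqref{eq:liminf} follows from Lemma \ref{lem:upper} and \eqref{eq:Dsmall}.

(ii) Here $\gamma=\delta$. By Lemma \ref{lem:upper} and \eqref{eq:Dsmall}, $B$ is bounded and $E(R)=o(\log R)$. Proposition \ref{prop:key} gives $Y(R)=o(\log R)$. By the definition of $Y$, this implies $\liminf B(R)=0$.

(iii) Here $\gamma=\delta$ and $\alpha_*=s<1$. Let $\eta>0$. There are $g_0\in C_0^\infty$ and $t_0>0$ such that $\|U(-t)u(t)-g_0\|_{\FH^s}\le\eta$ for $t\ge t_0$. With $\Psi$ as in \eqref{eq:test}, the functions $\zeta_\tau=U(-\tau)\Psi(\tau,\cdot)$, $0\le\tau\le2$, are bounded in every Sobolev space, hence in $L^2\cap L^\infty$. By scaling,
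\[
\bigl(u(t),\Psi(t/R^2,\cdot/R)\bigr)=\bigl(U(-t)u(t),\zeta_{t/R^2}(\cdot/R)\bigr).
\]
For $t\ge t_0$, \eqref{eq:data} bounds this quantity by $C\eta R^\gamma+C\|g_0\|_{L^1}$. For $t\le t_0$ it is at most $CR^{N/2}\|u(t)\|_{L^2}$. Therefore \eqref{eq:test} gives
\[
I(R)\le CD(R)+C\eta R^\gamma+C_\eta\bigl(1+R^{N/2-2}\bigr).
\]
We have $\gamma>\max(0,N/2-2)$, and $\eta$ is arbitrary. In view of \eqref{eq:Dsmall}, $I(R)=o(R^\gamma)$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

In this section $u_0=\varepsilon g$. Constants may depend on $g$, but not on $\varepsilon$. We may decrease $\alpha$ so that $\alpha<N/2$ while keeping the hypotheses. Indeed, $\alpha_*<N/2$, and $1/p<N/2$ in the second part of the theorem. By Lemma \ref{lem:upper} and \eqref{eq:data},
\begin{equation}\label{eq:upeps}
D(R)\lesssim\varepsilon R^{\frac N2-\alpha},\qquad I(R)\lesssim R^\gamma+\varepsilon R^{\frac N2-\alpha}\qquad(R\ge1,\ 2R^2<T).
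\end{equation}

The next lemma provides a lower bound without any assumption on the asymptotic behavior of $u$.

\begin{lem}\label{lem:persist}
If $\varepsilon$ is small enough, then $I(R)\gtrsim\varepsilon^pR^\delta$ for all $R\ge1$ with $2R^2<T$.
\end{lem}

\begin{proof}
Choose $\phi\in\mathcal S$ with $(g,\phi)=1$. By Lemma \ref{lem:lower}, it suffices to show that
\begin{equation}\label{eq:persist}
|(u(t),U(t)\phi)-\varepsilon|\le\varepsilon/2\qquad(0\le t\le R).
\end{equation}
Apply Lemma \ref{lem:local} with $t_0=0$ and $\eta=(4\|g\|_{L^2}\|\phi\|_{L^2})^{-1}$. It shows that the left side of \eqref{eq:persist} is at most $\varepsilon/4$ for $t\le t_\varepsilon:=c\varepsilon^{-2/s}$. We take $\varepsilon$ so small that $t_\varepsilon\ge1$.

Now let $t_\varepsilon\le\tau\le R$. For $t\in[\tau/2,\tau]$, Lemma \ref{lem:free} gives $|U(t)\phi|\lesssim\tau^{-N/2}w_\tau$. By \eqref{eq:upeps},
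\[
\int_{\tau/2}^\tau|(f(t),U(t)\phi)|\,dt\lesssim\tau^{-N/2}I(\tau)\lesssim\tau^{-s}+\varepsilon\tau^{-\alpha}.
\]
Summing over the values $\tau=2^{-j}R\ge t_\varepsilon$, $j\ge0$, we find
\[
\int_{t_\varepsilon}^R|(f(t),U(t)\phi)|\,dt\lesssim t_\varepsilon^{-s}+\varepsilon t_\varepsilon^{-\alpha}\lesssim\varepsilon^2+\varepsilon^{1+2\alpha/s}.
\]
For small $\varepsilon$ the integral is at most $\varepsilon/4$, and \eqref{eq:persist} follows from \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $T=\infty$, then \eqref{eq:liminf} holds, which contradicts Lemma \ref{lem:persist}. Thus $T<\infty$ for small $\varepsilon$. From now on let $1/p<\alpha<N/2$.

Suppose that $p<\pst(b)$. Let $R\ge1$ and $2R^2<T$. Note that $N/2-1/p-\gamma=\nu/p$. Lemma \ref{lem:persist} and \eqref{eq:upeps} therefore give
\[
\bigl(\varepsilon R^{\nu/p}\bigr)^p\lesssim1+\varepsilon R^{\nu/p}.
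\]
Since $p>1$, this implies $\varepsilon R^{\nu/p}\lesssim1$. Hence $T\lesssim\varepsilon^{-2p/\nu}$.

Suppose now that $p=\pst(b)$, so that $\alpha>s$. Let $R\ge R_0$ and $2R^2<T$. By \eqref{eq:upeps}, $B(R)\lesssim1$ and $E(R)\lesssim\varepsilon$. For small $\varepsilon$, Lemma \ref{lem:local} and \eqref{eq:nl} give $I(R_0)\lesssim\varepsilon^p$. Lemma \ref{lem:persist} and Proposition \ref{prop:key} now yield
\[
c\,\varepsilon^p\log R\le Y(R)\le C\varepsilon+C(\log R)^{1/p'}B(R)^{1/p}.
\]
Put $y(\lambda)=Y(e^\lambda)$, so that $y'(\lambda)=B(e^\lambda)$. If $\lambda\ge C_1\varepsilon^{1-p}$ with $C_1$ large, then $C\varepsilon\le y(\lambda)/2$. As long as $2e^{2\lambda}<T$, it follows that
\[
y'(\lambda)\gtrsim\lambda^{1-p}y(\lambda)^p .
\]
Let $\Lambda\ge2C_1\varepsilon^{1-p}$ satisfy $2e^{2\Lambda}<T$. Dividing by $y^p$ and integrating over $[\Lambda/2,\Lambda]$, we obtain
\[
\Lambda^{2-p}\lesssim y(\Lambda/2)^{1-p}\lesssim(\varepsilon^p\Lambda)^{1-p}.
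\]
Thus $\Lambda\lesssim\varepsilon^{-p(p-1)}$. Since $\varepsilon^{1-p}\le\varepsilon^{-p(p-1)}$ for $\varepsilon\le1$, we conclude that $\log T\lesssim\varepsilon^{-p(p-1)}$.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

We assume the hypotheses of Theorem \ref{thm:C}. They imply (A3), $\gamma\ge0$ and $\jb x^2u_0\in L^1$. In view of the blow-up alternative, only the case $T=\infty$ has to be examined.

\begin{lem}\label{lem:moment}
If $T=\infty$, then $\iint\jb x^2|f|<\infty$.
\end{lem}

\begin{proof}
Since $D(R)\le\|u_0\|_{L^1}$ and $\gamma\ge0$, Lemma \ref{lem:upper} gives $I(R)\lesssim R^\gamma$. By \eqref{eq:ball} and a dyadic decomposition,
\begin{equation}\label{eq:fbeta}
\iint|f|(1+\rho)^{-\beta}<\infty\qquad\text{for every }\beta>\gamma .
\end{equation}
Take $\beta=N/2$ and use \eqref{eq:free} and \eqref{eq:dual}. We see that $(u(t),U(t)\phi)$ converges for every $\phi\in\mathcal S$. By the Banach--Steinhaus theorem, $U(-t)u(t)$ converges in $\mathcal S'$. The limit is zero by Theorem \ref{thm:A}. This means that
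\begin{equation}\label{eq:null}
(u_0,\phi)=i\iint f\,\overline{U(t)\phi},\qquad\phi\in\mathcal S .
\end{equation}

We first show that $f$ is integrable. By \eqref{eq:gammaN} we can choose $\beta\in(\gamma,\beta_N)$. For $R\ge1$, insert $\phi=\Phi_r(R^2,\cdot)$ into \eqref{eq:null} and integrate against $r^{-\beta}\,dr/r$ over $(0,\infty)$. Fubini's theorem applies by \eqref{eq:Vabs} and \eqref{eq:fbeta}. With Proposition \ref{prop:sector} and \eqref{eq:cos}, we get
\[
\iint|f|(R+\rho)^{-\beta}\lesssim\Bigl|\iint f\,\overline{V_\beta(t+R^2,x)}\Bigr|=\bigl|(u_0,V_\beta(R^2,\cdot))\bigr|\lesssim R^{-\beta}\|u_0\|_{L^1}.
\]
Multiply by $R^\beta$ and let $R\to\infty$. Monotone convergence gives $\iint|f|<\infty$.

We may now define the continuous function
\[
H(\xi)=\iint|f|\,e^{-ix\cdot\xi+it|\xi|^2/2}.
\]
Recall that $f$ is a constant multiple of $|f|$. Writing $U(t)\phi$ as a Fourier integral in \eqref{eq:null}, we see that $H$ is a constant multiple of $\widehat{u_0}$. In particular $H\in C^2$. We finish with the classical argument for moments of characteristic functions. For $|\xi|\le1$,
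\[
2\iint|f|\Bigl(1-\cos(x\cdot\xi)\cos\frac{t|\xi|^2}2\Bigr)=\Re\bigl(2H(0)-H(\xi)-H(-\xi)\bigr)\lesssim|\xi|^2 .
\]
The integrand is nonnegative. Divide by $|\xi|^2$ and let $\xi\to0$ along the $j$-th axis. Fatou's lemma gives $\iint x_j^2|f|<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose that $T=\infty$. By Lemma \ref{lem:moment} and \eqref{eq:coer}, the function
\[
M(t)=\int\jb x^{2-b}|u(t,x)|^p\,dx
\]
is integrable on $(0,\infty)$. By uniqueness, $m=\|u(t_0)\|_{L^2}$ is positive for every $t_0\ge0$. Let $J=J(t_0)$ be the interval of Lemma \ref{lem:local} with $\eta=1/2$. Then $m=c|J|^{-s/2}$, and $\|u(t)\|_{L^2}\ge m/2$ on $J$. We claim that
\begin{equation}\label{eq:cost}
\int_JM(t)\,dt\gtrsim|J|^\kappa,\qquad
\kappa=\begin{cases}(\gamma+b)/2,&p\le2,\\ (1-\nu)/2,&p>2.\end{cases}
\end{equation}

Let $p\le2$, and define $\sigma\in(0,1]$ by $1/\sigma=(N+2)/p-N/2$. By H\"older's inequality on $J\times\R^N$ and Lemma \ref{lem:local},
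\[
|J|^{1/2}m\lesssim\|u\|_{L^2}\le\|u\|_{L^p}^\sigma\|u\|_{L^{2+4/N}}^{1-\sigma}\lesssim\|u\|_{L^p}^\sigma\,m^{1-\sigma}.
\]
Hence $\int_JM\,dt\gtrsim m^p|J|^{p/(2\sigma)}$, which is a constant multiple of $|J|^{(\gamma+b)/2}$.

Let $p>2$. Since $2-b-N(p-2)/2=\delta+1>0$, H\"older's inequality gives $\|u(t)\|_{L^2}^p\lesssim M(t)$. Thus $\int_JM\,dt\gtrsim m^p|J|$, which is a constant multiple of $|J|^{(1-\nu)/2}$. This proves \eqref{eq:cost}.

For $p>2$ we have $0\le\nu\le\delta\le1$, so $0\le\kappa\le1$. For $p\le2$ we have $\kappa\ge0$, and $\kappa\le1$ is equivalent to $(N-2+b)p\le N$.

Assume first that $\kappa\le1$. Let $J_0=J(0)$, and let $J_{j+1}$ be the interval $J(\cdot)$ that starts at the right endpoint of $J_j$. Since $\|u(t)\|_{L^2}$ is bounded on bounded intervals, $\sum_j|J_j|=\infty$. By \eqref{eq:cost},
\[
\int_0^\infty M(t)\,dt\gtrsim\sum_j\min(1,|J_j|)=\infty .
\]
This contradiction shows that $T<\infty$.

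If $\kappa>1$, then \eqref{eq:cost} and the integrability of $M$ imply $|J(t_0)|\to0$ as $t_0\to\infty$. Equivalently, $\|u(t_0)\|_{L^2}\to\infty$.
\end{proof}

\appendix
\section{Proof of the sector property}\label{app}

We use the following inequality of Gasper \cite{Ga}: for $0\le\mu\le1$,
\begin{equation}\label{eq:gasper}
\int_0^X(X-y)^{2\mu}y^\mu\sin y\,dy\ge0\qquad(X>0).
\end{equation}
It is the case $\lambda=1/2$ of his theorem that $\int_0^X(X-y)^{\lambda+2\mu-1/2}y^{\lambda+\mu}J_\lambda(y)\,dy\ge0$ for $0\le\mu\le1$ and $\lambda+\mu\ge1/2$, where $J_\lambda$ is the Bessel function. We need it only for $\beta>2$, a range that can be avoided in the main theorems when $N\le5$.

\begin{proof}[Proof of Proposition \ref{prop:sector}]
Put $a=\beta/2$ and $d=(N-\beta)/2$, so that $0<a<d$. Define
\[
G(z)=\int_0^1e^{iz\tau}\tau^{a-1}(1-\tau)^{d-1}\,d\tau .
\]
For $\lambda>0$, the substitution $\tau=\lambda/(y+\lambda)$ gives
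\[
\int_0^\infty\frac{y^{d-1}}{(y+\lambda)^{N/2}}e^{-\frac{|x|^2}{2(y+\lambda)}}\,dy=\lambda^{-a}\int_0^1e^{-\frac{\tau|x|^2}{2\lambda}}\tau^{a-1}(1-\tau)^{d-1}\,d\tau .
\]
Both sides are holomorphic in $\lambda\in\C\setminus(-\infty,0]$. Taking $\lambda=it$ and $y=r^2$, we obtain, as in \cite{CW},
\[
V_\beta(t,x)=\tfrac12(it)^{-a}\,G\Bigl(\frac{|x|^2}{2t}\Bigr),\qquad t>0.
\]

By \eqref{eq:free} and dominated convergence, $V_\beta$ is continuous on $\{t\ge0,\ \rho>0\}$. It is positive at $t=0$, and $V_\beta(\lambda^2t,\lambda x)=\lambda^{-\beta}V_\beta(t,x)$ for $\lambda>0$. Let $\Sigma$ be the set of values of $e^{i\pi a/2}V_\beta$ on $\{t\ge0,\ \rho=1\}$. This set is compact. Each of its elements is a positive multiple of $e^{i\pi a/2}$ or of some $G(z)$ with $z\ge0$. It suffices to prove that $0\notin\Sigma$ and that $\Sigma$ lies in a sector of the required opening.

\emph{The case $4\le N\le8$.} The condition $\beta<\beta_N$ gives $a<2$ and $d>2a-1$. We claim that $\Im G(z)>0$ for $z>0$. If $a\le1$, then $d>1$. The density $\tau^{a-1}(1-\tau)^{d-1}$ is then positive and strictly decreasing, and the claim follows by comparing consecutive half-periods of the sine. If $1<a<2$, let $S(X)$ be the integral \eqref{eq:gasper} with $\mu=a-1$. It is nonnegative, and it is positive for $0<X\le\pi$. By Euler's beta integral,
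\[
z^{a+d-1}\Im G(z)=\int_0^z(z-y)^{d-1}y^{a-1}\sin y\,dy=C\int_0^z(z-X)^{d-2a}S(X)\,dX>0 .
\]
This proves the claim. Since $G(0)>0$, the set $\Sigma$ consists of nonzero numbers with argument in $[0,\pi)$. By compactness, the argument has a maximum $\Theta(\beta)<\pi$.

\emph{The case $N\le3$.} Now $a<0.51$ and $a/d<17/33<1/\sqrt2$. We first check the classical fact that
\[
\mathcal E(X)=\int_0^Xe^{iy}y^{a-1}\,dy
\]
lies in the open first quadrant for all $X>0$. Since $y^{a-1}$ decreases strictly, $\Im\mathcal E>0$. For the same reason, the values of $\Re\mathcal E$ at its local minima $3\pi/2+2j\pi$ increase with $j\ge0$. The first of them satisfies
\[
\Re\mathcal E\Bigl(\frac{3\pi}2\Bigr)\ge\int_0^{\pi/2}\Bigl(1-\frac{2y}\pi\Bigr)y^{a-1}dy-2\Bigl(\frac\pi2\Bigr)^{a-1}
=\Bigl(\frac\pi2\Bigr)^{a-1}\Bigl(\frac{\pi}{2a(a+1)}-2\Bigr).
\]
This is positive, because $a(a+1)<0.78<\pi/4$.

Write $G=P+Q$, where
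\[
P(z)=\int_0^1e^{iz\tau}\tau^{a}(1-\tau)^{d-1}d\tau,\qquad Q(z)=\int_0^1e^{iz\tau}\tau^{a-1}(1-\tau)^{d}\,d\tau .
\]
For $z>0$, integration by parts gives
\[
Q(z)=d\,z^{-a}\int_0^1(1-\tau)^{d-1}\mathcal E(z\tau)\,d\tau ,
\]
so $Q(z)$ lies in the open first quadrant. Another integration by parts and the identity $G'=iP$ give
\[
zQ'=d\,P-aQ,\qquad P'=iP-Q' .
\]
From these two equations one computes
\[
\Bigl(z^{a+d}\bigl(a^2|Q|^2-d^2|P|^2\bigr)\Bigr)'=(d-a)\,z^{a+d-1}\,|aQ-d\,P|^2\ge0 .
\]
The function being differentiated vanishes at $z=0$. Hence $|P|\le(a/d)|Q|$. It follows that $G=Q(1+P/Q)$ does not vanish, and
\[
-\arcsin\frac ad\le\arg G(z)\le\frac\pi2+\arcsin\frac ad .
\]
This sector also contains $G(0)$ and $e^{i\pi a/2}$. Its opening is less than $\pi$, since $a/d<1/\sqrt2$.

If $\beta\le N/3$, then $a/d\le1/2$, and the opening is at most $5\pi/6$. Finally, let $N=3$ and $\beta\le1$, so that $d\ge1$. If $d=1$, then $G(z)=z^{-a}\mathcal E(z)$. If $d>1$, the formula for $Q$ applies to $G$ with $d-1$ in place of $d$. In both cases $G$ takes its values in the first quadrant, and we can take $\Theta(\beta)=\pi/2$.
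\end{proof}

\end{document}
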